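# Nearly equal distances in high-dimensional normed spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a set in a normed space *separated* if no two of its points are closer than $1$. We prove that a separated set in a $d$-dimensional normed space whose distances are covered by $k$ unit intervals has at most $2^{d\,k^{o(1)}}$ points. Here $o(1)\to0$ as $k\to\infty$, uniformly in the dimension and the norm. In particular, this bound holds for sets with at most $k$ distinct distances, for which Swanepoel proved the bound $2^{kd}$ in 1999 and conjectured $(k+1)^d$. For ultrametric sets we obtain $(2k+1)^d$, and for distances with relative gaps exceeding $1/k$ we obtain $k^{O(d)}$. We also deduce a Turán-type estimate, valid in every norm, for the number of pairs whose distances lie in $k$ short intervals.

## §1. Introduction

In 1946, Erdős [5] asked how often one distance can occur among $n$ points, and how few distinct distances $n$ points can determine. Both questions have approximate versions, in which distances belonging to one unit interval are not told apart. These are meaningful for *separated* sets, in which any two points are at distance at least $1$.

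The approximate version of the first question was introduced by Erdős, Makai, Pach and Spencer [9], and was pursued for several intervals in [7, 8, 10]. In Euclidean space its answer is governed by the second question. Write $T(r,n)$ for the largest number of edges in a $K_r$-free graph on $n$ vertices. By Turán's theorem [17], this number is attained by a balanced complete $(r-1)$-partite graph, and
$$T(r,n)\le \frac{n^2}{2}\Bigl(1-\frac1{r-1}\Bigr).$$
Write $m(d,k)$ for the largest size of a set with at most $k$ distances in Euclidean $d$-space.

**Theorem A.** ([9] for $k=1$; [8] for $k=2$, $d\ne4,5$; [10] in general.) *Let $d\ge2$, and suppose that $k\le3$ or $d\ge d_0(k)$. For large $n$, the maximum number of pairs in a separated $n$-point set in Euclidean $d$-space whose distances lie in $k$ unit intervals is $T(m(d-1,k)+1,n)$.*

A main difficulty in this theorem is that the intervals may lie at unrelated scales. If relative errors are allowed, each scale contributes a full factor. Erdős, Makai and Pach [8, Theorem 2] showed that, for small $\varepsilon>0$, the largest Euclidean set with distances in $k$ intervals $[t_i,t_i(1+\varepsilon)]$ has $(d+1)^k$ points. This paper studies the interaction between scales in an arbitrary norm.

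**Definition 1.** A finite subset of a normed space is a *$k$-distance set* if it determines at most $k$ positive distances. It is a *nearly $k$-distance set* if it is separated and all its distances lie in $\bigcup_{j=1}^k[t_j,t_j+1]$ for some $t_1,\dots,t_k>0$.

Every $k$-distance set becomes a nearly $k$-distance set after a dilation. The definition in [10] uses arbitrarily short intervals, so it is more restrictive than ours.

Petty [13], using a theorem of Danzer and Grünbaum [4], showed that a $1$-distance set in a $d$-dimensional normed space has at most $2^d$ points. Swanepoel [15] conjectured that a $k$-distance set has at most $(k+1)^d$ points. He proved this for $d=2$ and for the maximum norm. The best general estimates that we know of in the literature are the following; see also [12, 16].

**Theorem B.** (Swanepoel [15]; Polyanskii [14].) *For $k\ge2$, a $k$-distance set in a $d$-dimensional normed space has at most $2^{kd}$ points, and at most $k^{O(3^dd)}$ points.*

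Thus, in high dimensions, the known upper bound for $d^{-1}\log_2|P|$ is $k$, while the conjectured one is $\log_2(k+1)$. The bound $2^{kd}$ charges a factor $2^d$ to each scale. It is attained when small relative errors are allowed (Construction 3), so an argument insensitive to such errors cannot improve it.

Our main theorem replaces $k$ by a function that grows more slowly than every positive power of $k$. For $k\ge2$, put
$$\varphi(k)=\min_{q\in\mathbb N,\ q\ge1}\ 260\,k^{1/q}(\log_2 4k)^{q+2}.$$
Choosing $q$ close to $\sqrt{\ln k/\ln\ln k}$ gives
$$\varphi(k)\le\exp\Bigl((2+o(1))\sqrt{\ln k\,\ln\ln k}\Bigr)=k^{o(1)}.\tag{1.1}$$

**Theorem 1.** *For all $d\ge1$ and $k\ge2$, and every norm on $\mathbb R^d$, a nearly $k$-distance set has at most $2^{d\varphi(k)}$ points. In particular, the same holds for $k$-distance sets.*

For example, if $k$ is bounded by a fixed power of $d$, then the largest $k$-distance set in a $d$-dimensional normed space has $2^{d^{1+o(1)}}$ points. For $k=d$, Theorem B gives only $2^{d^2}$.

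Theorem 1 can also be read as a bound on distinct distances. Put $s=d^{-1}\log_2 n$. By (1.1), any $n$ points in any $d$-dimensional normed space determine at least
$$\exp\Bigl(\bigl(\tfrac18-o(1)\bigr)\frac{(\ln s)^2}{\ln\ln s}\Bigr)$$
distances, as $s\to\infty$. This is superpolynomial in $s$, whereas the bound $2^{kd}$ gives $s$ distances.

Theorem 1 does not settle Swanepoel's conjecture. Its constants have not been optimized, and it improves on $2^{kd}$ only for large $k$. We do reach the conjectured form $k^{O(d)}$ in two cases. Recall that a set is *ultrametric* if $\|x-z\|\le\max\{\|x-y\|,\|y-z\|\}$ for any three of its points. This is automatic if each of its distances is more than twice the next smaller one.

**Theorem 2.** *Let $d\ge1$ and $k\ge2$, and consider any norm on $\mathbb R^d$.*

(A) *An ultrametric $k$-distance set has at most $(2k+1)^d$ points.*

(B) *A nearly $k$-distance set whose intervals satisfy $t_{j+1}>(1+1/k)t_j$ for all $j<k$ has at most $(32k)^{20d}$ points.*

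Finally, we return to the question answered by Theorem A in Euclidean space.

**Theorem 3.** *Let $d\ge1$ and $k\ge2$. Let $P$ be a separated set of $n$ points in a $d$-dimensional normed space, and let $t_1,\dots,t_k>0$.*

(A) *At most $T(\lfloor2^{d\varphi(k)}\rfloor+1,n)$ pairs of $P$ have their distance in $\bigcup_j[t_j,t_j+1]$.*

(B) *If $1\le w\le \frac16\,2^{-\varphi(k)}n^{1/d}$, then at most*
$$\frac{n^2}{2}\bigl(1-2^{-d\varphi(k)-1}\bigr)$$
*pairs of $P$ have their distance in $\bigcup_j[t_j,t_j+w]$.*

The coefficient of $n^{1/d}$ in (B) is independent of the dimension and the norm.

The main idea is to use one volume estimate for many scales at once. At each scale we take the offset of a point from a nearby reference point of the set, normalize it, and add up these vectors. The triangle inequality keeps the images of two points apart, unless their reference points are farther apart than the points themselves. Such a failure requires a particular gap in the distance set. The rest of the proof is a one-dimensional argument that removes the distances in an order avoiding these failures. The short proof of Theorem 2(A) in §4 shows the idea in its simplest form.

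Several ingredients are standard. The volume estimate is of the kind used in [4, 13, 15]. Adding normalized maps over scales goes back at least to Assouad [1]. The random partitions in Step 2 are of the type used in [2, 3], and keeping only the points that are padded at every scale follows Mendel and Naor [11]. Lemma 6 is the usual random construction of cover-free families; cf. [6].

Examples are collected in §2. Theorem 1 is proved in §3, and Theorems 2 and 3 in §4. We close with some remarks and a question in §5.

## §2. Constructions

All three examples use the maximum norm. They are simple variants of examples in [8, 15].

**Construction 1.** The grid $\{0,1,\dots,k\}^d$ has $(k+1)^d$ points, and its distances are $1,\dots,k$. Hence $\varphi(k)$ cannot be replaced by anything smaller than $\log_2(k+1)$. The grid also satisfies the hypothesis of Theorem 2(B). So that bound is sharp up to an absolute constant in the exponent.

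**Construction 2.** Let $d\ge2$. Write $n$ as a sum of $(k+1)^{d-1}$ integers $n_v$, as equal as possible, indexed by $v\in\{0,\dots,k\}^{d-1}$. The set
$$\{(nv,j): v\in\{0,\dots,k\}^{d-1},\ j=1,\dots,n_v\}$$
is separated. Two of its points with different $v$ have their distance in $\{n,2n,\dots,kn\}$. Thus the bound in Theorem 3(A) cannot be smaller than $T((k+1)^{d-1}+1,n)$.

**Construction 3.** Let $M\ge3$, and take the $2^{kd}$ points
$$Mv_1+M^2v_2+\dots+M^kv_k,\qquad v_1,\dots,v_k\in\{0,1\}^d.$$
Consider two of them, and let $h$ be the largest index at which their vectors differ. Their distance lies between $M^h(1-\frac1{M-1})$ and $M^h(1+\frac1{M-1})$. For large $M$, all distances therefore lie in $k$ intervals of the form $[t_h,t_h(1+\varepsilon)]$. So Theorem 1 fails for such intervals, however small $\varepsilon>0$ is.

## §3. Proof of Theorem 1

Fix a norm on $\mathbb R^d$, and write $B(x,r)$ for the closed ball with centre $x$ and radius $r$. We need two elementary facts.

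**Lemma 1.** *Let $r,s>0$.*

(1) *A subset of a ball of radius $r$ with all distances at least $s$ has at most $(1+2r/s)^d$ points.*

(2) *A finite subset of a ball of radius $r$ can be split into at most $(1+2r/s)^d$ parts of diameter less than $2s$.*

*Proof.* In (1), the open balls of radius $s/2$ about the points are disjoint and lie in a ball of radius $r+s/2$. Compare volumes. For (2), take a maximal subset with all distances at least $s$, and assign every point to a member of this subset at distance less than $s$. $\square$

**Lemma 2.** *For any points $x,y,p_i,p_i'$ and any finitely many weights $\mu_i\ge0$,*
$$\Bigl\|\sum_i\mu_i(x-p_i)-\sum_i\mu_i(y-p_i')\Bigr\|\ \ge\ \sum_i\mu_i\bigl(\|x-y\|-\|p_i-p_i'\|\bigr).$$

*Proof.* The vector on the left is $(\sum_i\mu_i)(x-y)-\sum_i\mu_i(p_i-p_i')$. Apply the triangle inequality. $\square$

Let $P$ be a nearly $k$-distance set, with intervals $[t_j,t_j+1]$. Fix an integer $q\ge1$, and set
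$$m=\lceil\log_2k\rceil,\qquad K=2^m,\qquad Q=16K,\qquad \ell=k^{1/q}.$$
Then $k\le K<2k$, $\ 32\le Q<32k$, and $\ell>1$.

The proof has six steps. Steps 1–3 contain all the geometry, and Steps 4–6 concern only the numbers $t_j$.

**Step 1.** We assign a type to each pair and a level to each type.

Let $P_0\subset P$ be a maximal subset with all distances at least $Q^2$. The balls of radius $Q^2$ about its points cover $P$. Since $P$ is separated, Lemma 1(1) gives
$$|P|\le(1+2Q^2)^d|P_0|\le Q^{3d}|P_0|.\tag{3.1}$$

The *type* of a pair of distinct points $x,y\in P_0$ is the largest $t_j$ not exceeding $\|x-y\|$. A pair of type $t$ satisfies
$$t\le\|x-y\|\le t+1.$$
Let $D$ be the set of types that occur in $P_0$. It has at most $k$ elements, all at least $Q^2-1$.

List $D$ in increasing order, and cut the list wherever the ratio of two consecutive elements exceeds $1+1/k$. Call the resulting sets *groups*. The ratio of two elements of one group is less than $(1+1/k)^k<3$.

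The *level* $\lambda(t)$ of $t\in D$ is the least integer $a$ such that $Q^a$ is at least the largest element of the group of $t$. Then $\lambda(t)\ge2$, and
$$\tfrac13Q^{\lambda(t)-1}<t\le Q^{\lambda(t)}.\tag{3.2}$$
If $t<t'$ lie in different groups, then $t'-t>t/k$. As $3k<Q$, this gives
$$t'-t>Q^{\lambda(t)-2}.\tag{3.3}$$
In particular, (3.3) holds whenever $t<t'$ have different levels.

Fix a set $\Lambda$ of exactly $K$ integers, all at least $2$, that contains the levels of all elements of $D$. From now on, *level* means an element of $\Lambda$.

**Step 2.** We choose a partition for each level.

**Lemma 3.** *There are partitions $\mathcal C_i$ of $P_0$, one for each $i\in\Lambda$, and a subset $P_1\subset P_0$ with $|P_1|\ge(3/4)^d|P_0|$, such that the following hold for every $i\in\Lambda$.*

(1) *Every cell of $\mathcal C_i$ has diameter at most $2Q^{i+1}$.*

(2) *Any $x,y\in P_1$ with $\|x-y\|\le2Q^i$ lie in the same cell of $\mathcal C_i$.*

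*Proof.* Fix $i$, and put $r=Q^{i+1}$ and $s=2Q^i$. Let $z_1,z_2,\dots$ be independent uniform points of a large ball containing all the balls $B(x,r+s)$, $x\in P_0$. Assign each point of $P_0$ to the first $z_\nu$ within distance $r$ of it. Almost surely this defines a partition $\mathcal C_i$, and it satisfies (1).

Say that $x\in P_0$ is *padded at level $i$* if its cell contains $P_0\cap B(x,s)$. The first $z_\nu$ falling in $B(x,r+s)$ is uniformly distributed in that ball. If it lies in $B(x,r-s)$, then all points of $P_0\cap B(x,s)$ are assigned to it. Hence $x$ is padded with probability at least
$$\Bigl(\frac{r-s}{r+s}\Bigr)^d\ge\Bigl(1-\frac4Q\Bigr)^d=\Bigl(1-\frac1{4K}\Bigr)^d.$$

Make these choices independently for the $K$ levels. Then $x$ is padded at every level with probability at least $(1-\frac1{4K})^{Kd}\ge(3/4)^d$. For some outcome, the set $P_1$ of all such points has the required size. It satisfies (2). $\square$

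Together with (3.1), this gives
$$|P|\le Q^{4d}|P_1|.\tag{3.4}$$

**Step 3.** We show that many types can be removed at the cost of a single volume estimate.

**Definition 2.** Let $t,t'\in D$ and $i\in\Lambda$. We say that $t'$ *obstructs $t$ at level $i$* if
$$i<\lambda(t)\qquad\text{and}\qquad Q^{i-2}<t'-t\le Q^{i+2}.$$

**Lemma 4.** *Let $Y\subset P_1$ and $S\subset\Lambda$. Call $t\in D$ removable if $\lambda(t)\in S$ and no type occurring in $Y$ obstructs $t$ at a level in $S$. Then there is a subset $Y'\subset Y$, with $|Y'|\ge Q^{-4d}|Y|$, in which no removable type occurs.*

*Proof.* For each $i\in S$ and each cell of $\mathcal C_i$ meeting $Y$, choose a point of $Y$ in that cell. For $x\in Y$, let $p_i(x)$ be the point chosen in the cell of $x$. Define
$$u(x)=\sum_{i\in S}\frac{x-p_i(x)}{Q^{i+1}}.$$
By Lemma 3(1), we have $\|u(x)\|\le2K=Q/8$.

Let $x,y\in Y$ be a pair of removable type $t$, and put $a=\lambda(t)$. By Lemma 2,
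$$\|u(x)-u(y)\|\ge\sum_{i\in S}\delta_i,\qquad\text{where}\quad \delta_i=\frac{\|x-y\|-\|p_i(x)-p_i(y)\|}{Q^{i+1}}.$$

First let $i\ge a$. Then $\|x-y\|\le t+1\le2Q^i$, so $p_i(x)=p_i(y)$ by Lemma 3(2). Thus $\delta_i>0$. Moreover $a\in S$, and (3.2) gives
$$\delta_a>\tfrac13Q^{-2}.$$

Now let $i<a$. If $p_i(x)=p_i(y)$, then again $\delta_i>0$. Otherwise these two points form a pair in $Y$ of some type $t'$, and
$$t'\le\|p_i(x)-p_i(y)\|\le t+1+4Q^{i+1}\le t+Q^{i+2}.$$
Since $t'$ does not obstruct $t$ at level $i$, we must have $t'-t\le Q^{i-2}$. Using $i\ge2$, we get
$$\|p_i(x)-p_i(y)\|\le t'+1\le\|x-y\|+2Q^{i-2}.$$
Hence $\delta_i\ge-2Q^{-3}$.

Adding these estimates yields
$$\|u(x)-u(y)\|>\tfrac13Q^{-2}-2KQ^{-3}=\bigl(\tfrac13-\tfrac18\bigr)Q^{-2}>\tfrac15Q^{-2}.\tag{3.5}$$

Apply Lemma 1(2) to $u(Y)$, with $r=Q/8$ and $s=Q^{-2}/10$. It splits $u(Y)$ into at most $(1+\frac52Q^3)^d\le Q^{4d}$ parts of diameter less than $\frac15Q^{-2}$. Let $Y'$ be the largest of their preimages. By (3.5), it contains no pair of removable type. $\square$

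**Step 4.** It remains to remove all types with few applications of Lemma 4. To decide the order, we attach to each type a small subset of $\{1,\dots,m\}$.

Write $\Lambda=\{a_0>a_1>\dots>a_{K-1}\}$. Each index $j\in\{0,\dots,K-1\}$ has $m$ binary digits, which we number $1,\dots,m$ from the right. For $0\le b\le m$, let $e_b(j)$ be obtained from $j$ by setting digits $1,\dots,b$ equal to $1$. Thus
$$j=e_0(j)\le e_1(j)\le\dots\le e_m(j)=K-1.$$
If digit $b$ of $j$ is $1$, then $e_b(j)=e_{b-1}(j)$. If it is $0$, then every integer in $(e_{b-1}(j),e_b(j)]$ has digit $b$ equal to $1$.

Let $t\in D$ have level $a_j$, and put $h_b=a_{e_b(j)}$. These numbers depend only on the level of $t$, and
$$\lambda(t)=h_0\ge h_1\ge\dots\ge h_m.$$
List the elements of $D$ of level $a_j$ in increasing order. Cut the list at every gap longer than $Q^{h_b}$, and call the resulting sets *$b$-pieces*. Then:

- every $b$-piece has diameter at most $(k-1)Q^{h_b}$;
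- elements of different $b$-pieces differ by more than $Q^{h_b}$;
- for $b\ge1$, every $b$-piece is contained in a $(b-1)$-piece;
- by (3.2), there is only one $0$-piece.

Let $C_b(t)$ be the $b$-piece containing $t$.

**Definition 3.** The *signature* of $t$ is
$$I(t)=\bigl\{b\in\{1,\dots,m\}:\ |C_b(t)|<|C_{b-1}(t)|/\ell\bigr\}.$$
For distinct $I,I'\subset\{1,\dots,m\}$, we say that $I'$ *precedes* $I$ if the least element of their symmetric difference belongs to $I'$. This is a linear order.

Since $|C_0(t)|\le k=\ell^q$ and $|C_m(t)|\ge1$, we have $|I(t)|\le q-1$. Consequently,
$$\text{there are at most }(m+1)^{q-1}\text{ different signatures.}\tag{3.6}$$

For $I\subset\{1,\dots,m\}$, put
$$\Lambda_I=\{a_j:\ \text{digit $b$ of $j$ is $0$ for every } b\in I\}.$$
Suppose that $t$ has level $a_j$ and that $b\in I(t)$. Then $C_b(t)\ne C_{b-1}(t)$, so $h_b\ne h_{b-1}$. Hence digit $b$ of $j$ is $0$. This shows that
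$$\lambda(t)\in\Lambda_{I(t)}.\tag{3.7}$$

**Step 5.** Apart from a few exceptional levels, a type can be obstructed within $\Lambda_{I(t)}$ only by types that come earlier in our order.

**Lemma 5.** *For every $t\in D$ there is a set $F(t)\subset\Lambda\setminus\{\lambda(t)\}$, with $|F(t)|\le12m\ell$, that has the following property. If $t'$ obstructs $t$ at a level $i\in\Lambda_{I(t)}\setminus F(t)$, then $I(t')$ precedes $I(t)$.*

*Proof.* Let $\lambda(t)=a_j$, and use the notation of Step 4. For $1\le b\le m$, call a $b$-piece $C$ *large* if
$$C\subset C_{b-1}(t),\qquad C\ne C_b(t),\qquad |C|\ge|C_{b-1}(t)|/\ell.$$
For each $b$ there are at most $\ell$ large $b$-pieces.

Let $F(t)$ consist of the levels $i<\lambda(t)$ that satisfy at least one of the following conditions:

(a) $i\ge\lambda(t)-3$;

(b) $h_b-1\le i\le h_b+2$ for some $b\in\{1,\dots,m\}$;

(c) an element of some large piece obstructs $t$ at level $i$.

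We first bound $|F(t)|$. Conditions (a) and (b) account for at most $3+4m$ levels. A large piece to the left of $t$ contributes nothing to (c). For a large $b$-piece $C$ to the right of $t$, put $\gamma=\min C-t$. Then $\gamma>Q^{h_b}$, so all differences $t'-t$ with $t'\in C$ lie in $[\gamma,k\gamma]$. An obstruction by an element of $C$ at level $i$ therefore requires
$$\log_Q\gamma-2\le i<\log_Q\gamma+3.$$
This leaves at most five values of $i$. Altogether,
$$|F(t)|\le3+4m+5m\ell\le12m\ell.$$

Now suppose that $t'$ obstructs $t$ at a level $i\in\Lambda_{I(t)}\setminus F(t)$. As (a) fails, we have
$$0<t'-t\le Q^{i+2}\le Q^{\lambda(t)-2}.$$
By (3.3), the types $t$ and $t'$ have the same level. In particular, their signatures are defined using the same system of pieces.

Write $i=a_{j'}$. Then $j'>j$, so there is a $b\in\{1,\dots,m\}$ with $e_{b-1}(j)<j'\le e_b(j)$. Digit $b$ of $j'$ is $1$. Since $i\in\Lambda_{I(t)}$, it follows that
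$$b\notin I(t).$$

We also have $h_b\le i<h_{b-1}$. Because (a) and (b) fail, this improves to
$$h_b+3\le i\le h_{b-1}-2.$$
The definition of an obstruction now gives
$$(k-1)Q^{h_b}<Q^{i-2}<t'-t\le Q^{i+2}\le Q^{h_{b-1}}.$$
Hence $t'\in C_{b-1}(t)$ and $t'\notin C_b(t)$. Because (c) fails, the piece $C_b(t')$ is not large. Therefore
$$|C_b(t')|<|C_{b-1}(t)|/\ell=|C_{b-1}(t')|/\ell,$$
that is, $b\in I(t')$.

Finally, $C_c(t')=C_c(t)$ for every $c\le b-1$. So the two signatures agree on $\{1,\dots,b-1\}$. The least element of their symmetric difference is $b$, and it belongs to $I(t')$. $\square$

**Step 6.** We avoid the exceptional levels by a random choice, and complete the proof.

**Lemma 6.** *For every signature $I$ there is a family $\mathcal S_I$ of at most $25\ell(m+1)^2$ subsets of $\Lambda_I$ with the following property. For each $t\in D$ with $I(t)=I$, some $S\in\mathcal S_I$ contains $\lambda(t)$ and is disjoint from $F(t)$.*

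*Proof.* Put $A=12m\ell$. Form a random subset of $\Lambda_I$ by including each level independently with probability $1/(A+1)$. By (3.7) and Lemma 5, it has the required property for a given $t$ with probability at least
$$\frac1{A+1}\Bigl(1-\frac1{A+1}\Bigr)^A\ge\frac1{e(A+1)}.$$
Take $\lceil e(A+1)\ln 2k\rceil$ independent copies. For a given $t$, all of them fail with probability at most $1/(2k)$. There are at most $k$ types, so some outcome works for all of them. The number of copies is at most
$$13e\,m\ell\,(m+1)\ln2+1\le25\ell(m+1)^2.\qquad\square$$

Start with $Y=P_1$, and go through the signatures in the order of Definition 3. For each signature $I$, apply Lemma 4 successively with every $S\in\mathcal S_I$, each time replacing $Y$ by $Y'$.

We claim that once $I$ has been processed, no type of signature $I$ occurs in $Y$. Assume this for all signatures preceding $I$, and let $I(t)=I$. Consider the application of Lemma 4 with a set $S\in\mathcal S_I$ that contains $\lambda(t)$ and avoids $F(t)$. By Lemma 5, every type that obstructs $t$ at a level in $S$ has a signature preceding $I$. No such type still occurs in $Y$. Thus $t$ is removable, and it is absent from then on. This proves the claim.

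At the end no type occurs in $Y$, so $|Y|\le1$. By (3.6) and Lemma 6, the number $R$ of applications of Lemma 4 satisfies
$$R\le25\ell(m+1)^{q+1}.$$
Using (3.4), we obtain
$$|P|\le Q^{4d(R+1)}.\tag{3.8}$$
Since $\log_2Q=m+4\le\frac52(m+1)$ and $m+1\le\log_24k$, it follows that
$$\log_2|P|\le260\,d\,\ell\,(m+1)^{q+2}\le260\,d\,k^{1/q}(\log_24k)^{q+2}.$$
The integer $q\ge1$ was arbitrary, so Theorem 1 is proved. $\square$

## §4. Proofs of Theorems 2 and 3

*Proof of Theorem 2(A).* Let $P$ be ultrametric, with distances among $t_1<\dots<t_k$. For each $j$, the condition $\|x-y\|\le t_j$ defines an equivalence relation $\sim_j$ on $P$. Choose one point from each class, and let $p_j(x)$ be the point chosen from the class of $x$. Put
$$u(x)=\sum_{j=1}^k\frac{x-p_j(x)}{t_j}.$$
Then $\|u(x)\|\le k$.

Suppose that $\|x-y\|=t_a$. For $j\ge a$ we have $p_j(x)=p_j(y)$. For $j<a$, the points $x,y,p_j(x),p_j(y)$ all lie in one class of $\sim_a$, so $\|p_j(x)-p_j(y)\|\le t_a$. Apply Lemma 2 with $\mu_j=1/t_j$. Every term on its right-hand side is nonnegative, and the term with $j=a$ equals $1$. Hence $\|u(x)-u(y)\|\ge1$.

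Thus $u$ is injective, and its image is a separated subset of $B(0,k)$. By Lemma 1(1), $|P|\le(2k+1)^d$. $\square$

*Proof of Theorem 2(B).* Carry out Steps 1–3 of §3. Every group is now a single type, so (3.3) holds for all $t<t'$ in $D$. Consequently, $t$ can be obstructed only at the levels $\lambda(t)-1$, $\lambda(t)-2$ and $\lambda(t)-3$.

Apply Lemma 4 four times, taking for $S$ the four residue classes of $\Lambda$ modulo $4$. Each type $t$ is removable when $S$ is the class containing $\lambda(t)$. So at most one point remains, and (3.4) gives
$$|P|\le Q^{4d}\cdot Q^{16d}\le(32k)^{20d}.\qquad\square$$

*Proof of Theorem 3.* Put $N=\lfloor2^{d\varphi(k)}\rfloor$, and let $w\ge1$. Join two points of $P$ if their distance is at least $w$ and lies in $\bigcup_j[t_j,t_j+w]$. After a dilation by $1/w$, every clique of this graph becomes a nearly $k$-distance set. By Theorem 1, the graph contains no $K_{N+1}$, so it has at most $T(N+1,n)$ edges. For $w=1$ this proves (A), because $P$ is separated.

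For (B), we must also count the pairs at distance less than $w$. By Lemma 1(1) and the assumption on $w$, their number is at most
$$\frac n2(1+2w)^d\le\frac n2(3w)^d\le\frac{n^2}{2}\,2^{-d\varphi(k)-1}.$$
Adding this to $T(N+1,n)\le\frac{n^2}{2}(1-2^{-d\varphi(k)})$ proves (B). $\square$

## §5. Concluding remarks

**1.** Steps 1–3 reduce the problem to one about $k$ real numbers. If the types can be exhausted by $R$ applications of Lemma 4, then (3.8) gives $|P|\le(32k)^{4d(R+1)}$. The gap between Theorem 1 and a bound of the form $k^{O(d)}$ comes entirely from the size of $R$. Theorem 2(B) shows that the remaining difficulty lies in distances that are very close to one another in ratio.

**2.** Our results also concern isometric embeddings. By Theorem 1, an $n$-point metric space with at most $k$ distances cannot be embedded isometrically in a normed space of dimension less than $(\log_2n)/\varphi(k)$. Approximate embeddings behave differently. Construction 3 realizes an ultrametric with $k$ distances on $2^{kd}$ points in dimension $d$, with distortion at most $M/(M-2)$. By Theorem 2(A), an isometric copy of that ultrametric needs dimension at least $kd/\log_2(2k+1)$.

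**3.** The following continuous statement would imply Swanepoel's conjecture up to a factor $2^d$.

**Question.** Let $\Omega$ be a compact subset of a $d$-dimensional normed space with unit ball $B$. Let $L$ be the Lebesgue measure of $\{\|x-y\|:x,y\in\Omega\}$. Is it true that
$$\operatorname{vol}(\Omega)\le(L/2)^d\operatorname{vol}(B)\,?$$

For connected $\Omega$ this is the isodiametric inequality. For a $k$-distance set $P$ and small $\varepsilon>0$, the set $\Omega=P+\varepsilon B$ has $L\le2\varepsilon(2k+1)$. A positive answer would therefore give $|P|\le(2k+1)^d$, which is the bound of Theorem 2(A), for all $k$-distance sets.
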